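\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{paragr}[Theorem]{}

\def\CO{{\mathcal{O}}}
\def\CF{{\mathcal{F}}}
\def\OG{{\mathcal{O}G}}
\def\OP{{\mathcal{O}P}}
\def\OQ{{\mathcal{O}Q}}
\def\OZ{{\mathcal{O}Z}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Hom{\mathrm{Hom}}
\def\Irr{\mathrm{Irr}}
\def\Br{\mathrm{Br}}
\def\Tr{\mathrm{Tr}}
\def\Id{\mathrm{Id}}
\def\foc{\mathfrak{foc}}
\def\ten{\otimes}
\def\tenOP{\otimes_{\mathcal{O}P}}

\title{On automorphisms of blocks and eigenvectors in lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linckelmann showed that the linear characters of a defect group of a
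block $B$ which are trivial on the focal subgroup give rise to outer
automorphisms of $B$, and that those of order dividing $p$ account for
all outer automorphisms which are trivial modulo $1-\tau$, where $\tau$
is a primitive $p$-th root of unity. We give a short proof. The
theorem of Weiss and the results of Hertweck and Kimmerle used in the
original argument are replaced by one elementary lemma on eigenvectors,
which we prove in full. The coefficient ring need not be finite over
the $p$-adic integers.
\end{abstract}

\section{Introduction}

We fix a prime $p$ and a complete discrete valuation ring $\CO$ of
characteristic zero, with uniformiser $\pi$, fraction field $K$, and
residue field $k$ of characteristic $p$. Let $B$ be a block algebra of
$\OG$, where $G$ is a finite group. For $r\geq 1$ we write $\Aut_r(B)$
for the group of $\CO$-algebra automorphisms of $B$ congruent to the
identity modulo $\pi^r$, and $\Out_r(B)$ for the group of their classes
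modulo inner automorphisms.

Let $P$ be a defect group of $B$ and $i$ a {\it source idempotent}, that
is, a primitive idempotent of $B^P$ not annihilated by the Brauer
homomorphism $\Br_P$. These data define a fusion system $\CF$ on $P$.
Its {\it focal subgroup} $\foc(\CF)$ is generated by the elements
$\varphi(u)u^{-1}$, with $\varphi$ a morphism of $\CF$ and $u$ in its
domain. We regard characters of $P/\foc(\CF)$ as characters of $P$.
For $\CO$ large enough, Brou\'e and Puig \cite{BrPu} attach to
$\zeta\in\Hom(P/\foc(\CF),\CO^\times)$ and to an irreducible character
$\chi\in\Irr_K(B)$ a character $\zeta*\chi\in\Irr_K(B)$. An automorphism
$\alpha$ of $B$ also permutes $\Irr_K(B)$, by
$\chi^\alpha=\chi\circ\alpha$, and this permutation depends only on the
class of $\alpha$. The purpose of this note is to give a short proof of
the following theorem.

\begin{Theorem}[{cf.\ Linckelmann \cite[Theorem 1.1]{Linfoc}}]
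\label{main}
Let $G$, $B$, $P$, $i$, $\CF$ be as above, with $P\neq 1$, and assume
that $\CO$ has a primitive $|G|$-th root of unity. Let
$\mu=\langle\tau\rangle$ be the subgroup of order $p$ of $\CO^\times$,
and define $m$ by $\pi^m\CO=(1-\tau)\CO$. For each
$\zeta\in\Hom(P/\foc(\CF),\CO^\times)$, the automorphisms
$\alpha\in\Aut_1(B)$ satisfying $\alpha(ui)=\zeta(u)ui$ for all $u\in P$
determine exactly one class $\Phi(\zeta)$ in $\Out_1(B)$. The map
$$\Phi:\Hom(P/\foc(\CF),\CO^\times)\to\Out_1(B)$$
is an injective group homomorphism, and the following hold.

\smallskip\noindent (i)
We have $\chi^{\Phi(\zeta)}=\zeta*\chi$ for all $\zeta$ and all
$\chi\in\Irr_K(B)$.

\smallskip\noindent (ii)
The subgroup $\Hom(P/\foc(\CF),\mu)$ is mapped by $\Phi$ isomorphically
onto $\Out_m(B)$.
\end{Theorem}

In \cite{Linfoc}, statement (ii) carries the additional hypothesis that
$\CO$ is a finitely generated module over the $p$-adic integers.

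Blocks of positive defect which are stably equivalent of Morita type
have isomorphic groups $\Out_m$, provided that $k$ is a splitting field
for both; see \cite[Theorem 4.2]{Listable} and
\cite[Lemma 5.2]{Linder}. As in \cite{Linfoc}, Theorem \ref{main}
therefore yields the following.

\begin{Corollary}
Let $B$ and $B'$ be blocks over $\CO$ satisfying the hypotheses of
Theorem \ref{main}, with fusion systems $\CF$ and $\CF'$ on their defect
groups $P$ and $P'$. If $B$ and $B'$ are stably equivalent of Morita
type, then $P/\foc(\CF)$ and $P'/\foc(\CF')$ have the same rank.
\end{Corollary}

\begin{Remark}
The only earlier proof of Theorem \ref{main} known to us is the one in
\cite{Linfoc}; see \cite{BKL} for related results on Picard groups.
That proof constructs automorphisms of the source algebra, either from
Puig's hyperfocal subalgebra \cite{Puighyp} or by lifting a bimodule
summand, and then transports them to $B$. For (ii) it applies Weiss'
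theorem \cite[Theorem 3]{Weiss} on monomial lattices, continues with
vertices and sources, and ends by quoting from Hertweck and Kimmerle
\cite{HeKi} that $\Out_{m+1}(B)$ is trivial.

The proof below takes place in $B$. Its block theoretic input is
collected in \S\ref{background}, and consists of standard facts which
are also needed in \cite{Linfoc}. A single trace computation shows both
that $\zeta$ must be trivial on $\foc(\CF)$ and that $\Phi$ is
injective. Uniqueness of $\Phi(\zeta)$ follows from a formula for a
conjugating element. The main simplification concerns (ii). There is no
need to decompose a lattice into monomial summands: since $(iBi)^P$ is a
local ring, one suitable eigenvector of $P$ already gives the unit which
conjugates an element of $\Aut_m(B)$ into the required form. Such an
eigenvector is found by a short induction. The triviality of
$\Out_{m+1}(B)$ comes out as a consequence.
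\end{Remark}

\begin{Remark}
Several ideas are taken from earlier work. The map $\theta$ and the
lifting of a summand of a twisted bimodule in Lemma \ref{exist} come
from the second construction in \cite[\S 3]{Linfoc}; we make the
idempotent explicit and read off the automorphism from a generator. The
proof of (i) is essentially that of \cite[\S 4]{Linfoc}. Lemma
\ref{unique} is the usual averaging argument for separable extensions.
Encoding an automorphism in a lattice with twisted action is the method
of \cite{Weiss}, \cite{HeKi} and \cite{Linfoc}. Lemma \ref{eigen} is a
weak form of Weiss' theorem, and induction through a central subgroup of
order $p$ is customary in that setting. See also \cite[\S 8]{MSZ}, where
Weiss' results are extended to more general coefficient rings. Our point
is that this weak form has a brief direct proof and is all that is
required.
\end{Remark}

\section{Background material} \label{background}

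The notation and hypotheses of Theorem \ref{main} remain in force. In
formulas involving $B$, the symbol $1$ means $1_B$. A {\it lattice} is a
module which is free of finite rank over $\CO$.

\begin{paragr} \label{general}
We use three general facts. First, idempotents lift along surjective
homomorphisms of $\CO$-algebras which are finitely generated as
$\CO$-modules. Second, if $Z$ is a finite group and $F$ is a free
$\OZ$-submodule of an $\OZ$-lattice $M$ such that $M/F$ is a lattice,
then $F$ is a direct summand of $M$, because $\OZ$ is a symmetric
algebra. Third, let $Q$ be a finite $p$-group and let $R$ be $\CO$ or
$\CO/\pi^r\CO$. A transitive permutation $RQ$-module is a quotient of the
local ring $RQ$, so it is indecomposable. By the Krull-Schmidt theorem,
direct summands of permutation $RQ$-modules of finite rank are again
permutation modules.
\end{paragr}

\begin{paragr} \label{basis}
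Set $A=iBi$. The ring $A^P=iB^Pi$ is local, since $i$ is primitive in
$B^P$. Being a direct summand of $\OG$ as an $\OP$-$\OP$-bimodule, $A$
has an $\CO$-basis $X$ which is permuted by left and right
multiplication by $P$. Some element of $X$ commutes with $P$; otherwise
$i$ would be a combination of relative traces from proper subgroups, and
$\Br_P(i)$ would be zero.

By Puig's work \cite{Puigloc} (see \cite[\S 7]{Lisplendid} or
\cite[Theorem 8.7.1]{LiBook}), the stabiliser in $P\times P$ of an
element of $X$ is the graph $\{(\varphi(v),v)\mid v\in Q\}$ of a morphism
$\varphi:Q\to P$ in $\CF$, and these morphisms generate $\CF$. Hence
$\zeta\in\Hom(P,\CO^\times)$ is trivial on $\foc(\CF)$ if and only if
\begin{equation} \label{stable}
\zeta(u)=\zeta(v)\quad\mbox{whenever } u,v\in P \mbox{ and } ux=xv
\mbox{ for some } x\in X.
\end{equation}
\end{paragr}

\begin{paragr} \label{sigma}
A source idempotent satisfies $1\in\Tr_P^G(B^PiB^P)$; see
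\cite[Theorem 1.2]{Puigpoint} or \cite[\S 18]{Thev}. Write
$1=\Tr^G_P(\sum_s y_siz_s)$ with $y_s,z_s\in B^P$, and set
$$\sigma=\sum_{g\in[G/P]}\sum_s\ gy_si\ten iz_sg^{-1}\ \in\
Bi\tenOP iB\ .$$
Each $y_si\ten iz_s$ commutes with $P$, so $\sigma$ commutes with $G$.
Thus $a\sigma=\sigma a$ for all $a\in B$, and the multiplication map
$Bi\tenOP iB\to B$ sends $\sigma$ to $1$.
\end{paragr}

\begin{paragr} \label{star}
Consider the pairs $(u,j)$, where $u\in P$ and $j$ is a primitive
idempotent of $A^{\langle u\rangle}$ with
$\Br_{\langle u\rangle}(j)\neq 0$. By \cite[4.4 and \S 5]{Puigpoint}, the
values $\chi(uj)$ are the generalised decomposition numbers of
$\chi\in\Irr_K(B)$, so they determine $\chi$, and the $*$-construction is
given by
$$(\zeta*\chi)(uj)=\zeta(u)\chi(uj)\ .$$
\end{paragr}

\section{On automorphisms of block algebras} \label{autSection}

Given $\zeta\in\Hom(P,\CO^\times)$, we say that an automorphism $\alpha$
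of $B$ has {\it type $\zeta$} if $\alpha(ui)=\zeta(u)ui$ for all
$u\in P$. The type of a composite is the product of the types.

\begin{Lemma} \label{trace}
Let $\alpha$ be an automorphism of $B$ of type $\zeta$. Then $\zeta$ is
trivial on $\foc(\CF)$. If $\alpha$ is inner, then $\zeta=1$.
\end{Lemma}

\begin{proof}
For $a,b\in B$ let $t(a,b)$ be the trace of the $\CO$-linear endomorphism
$y\mapsto ayb$ of $B$. Then $t$ is bilinear. Since conjugate
endomorphisms have equal traces, we have $t(\alpha(a),\alpha(b))=t(a,b)$
and $t(cac^{-1},b)=t(a,b)$ for $c\in B^\times$. For $u,v\in P$, the map
$y\mapsto (ui)y(v^{-1}i)$ has image in $A$ and permutes $X$. Hence
$t(ui,v^{-1}i)$ is the number $n(u,v)$ of $x\in X$ with $ux=xv$.

Applying $\alpha$ to both arguments gives
$n(u,v)=\zeta(u)\zeta(v)^{-1}n(u,v)$. As $\CO$ has characteristic zero,
this implies (\ref{stable}). If $\alpha$ is inner, we may apply it to the
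first argument alone, and obtain $n(u,u)=\zeta(u)n(u,u)$. By \ref{basis}
we have $n(u,u)>0$, so $\zeta(u)=1$.
\end{proof}

\begin{Lemma} \label{unique}
An automorphism $\alpha\in\Aut_1(B)$ of type $1$ is inner.
\end{Lemma}

\begin{proof}
Since $\alpha$ fixes each $ui$, the rule $a\ten a'\mapsto\alpha(a)a'$
defines a map $Bi\tenOP iB\to B$. Let $c$ be the image of $\sigma$. The
equation $a\sigma=\sigma a$ gives $\alpha(a)c=ca$ for all $a\in B$.
Modulo $\pi$ our map is multiplication, so $c\in 1+\pi B$ is invertible.
\end{proof}

\begin{Lemma} \label{exist}
Let $\zeta\in\Hom(P/\foc(\CF),\CO^\times)$ have values in $1+\pi^r\CO$,
where $r\geq 1$. Then $\Aut_r(B)$ contains an automorphism of type
$\zeta$.
\end{Lemma}

\begin{proof}
Bars denote reduction modulo $\pi^r$ in this proof. Let $\eta$ be the
automorphism $u\mapsto\zeta(u)u$ of $\OP$, and consider the
$B$-$B$-bimodule
$$N=(Bi)_\eta\tenOP iB\ ,$$
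in which $a\eta(u)\ten a'=a\ten ua'$. It is a lattice, as $iB$ is a free
$\OP$-module. Since $\bar\eta=\Id$, we may identify $\bar N$ with the
reduction of $Bi\tenOP iB$.

Choose representatives $x$ of the $P\times P$-orbits on $X$, and set
$\theta(uxv)=\zeta(uv)uxv$ for $u,v\in P$. By (\ref{stable}) this is well
defined. It extends to a linear map $\theta:A\to A$ with
$\bar\theta=\Id$ and $\theta(uav)=\eta(u)\theta(a)\eta(v)$ for all
$a\in A$. Let $n$ be the image of $i\sigma i$ under
$$\theta\ten\Id:\ A\tenOP A\to A_\eta\tenOP A=iNi\ .$$
Since $i\sigma i$ commutes with $P$, we have $\eta(u)n=nu$ for $u\in P$.
Therefore $\psi(a\ten a')=ana'$ defines a bimodule endomorphism $\psi$
of $N$. Its reduction is $\bar\psi(a\ten a')=aa'\bar\sigma$. By
\ref{sigma}, $\bar\psi$ is an idempotent, and its image
$\bar B\bar\sigma$ is isomorphic to $\bar B$ via $a\mapsto a\bar\sigma$.
Lift $\bar\psi$ to an idempotent $e$ of the algebra $\CO[\psi]$, and set
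$M=e(N)$. This is a bimodule summand of $N$ with
$\bar M=\bar B\bar\sigma$.

The element $e(i\ten i)\in iMi$ lifts $i\bar\sigma$. Choose
$w'\in(1-i)M(1-i)$ lifting $(1-i)\bar\sigma$, so that
$w=e(i\ten i)+w'$ lifts $\bar\sigma$. The maps $a\mapsto aw$ and
$a\mapsto wa$ from the lattice $B$ to the lattice $M$ are bijective
modulo $\pi^r$, hence bijective. The equation
$$wa=\alpha(a)w\qquad(a\in B)$$
thus defines an algebra automorphism $\alpha$ of $B$. It lies in
$\Aut_r(B)$ because $\bar\sigma$ commutes with $\bar B$. Finally, for
$u\in P$ we have
$$w\cdot ui=e(i\ten ui)=\zeta(u)\,e(ui\ten i)=\zeta(u)ui\cdot w\ ,$$
so $\alpha$ has type $\zeta$.
\end{proof}

\section{On eigenvectors in lattices} \label{eigenSection}

From now on we set $\lambda=\tau-1$ and $R=\CO/\lambda\CO$, and bars
denote reduction modulo $\lambda$. An $\CO$-linear map $M\to k$ factors
through $\bar M$, and we use the same letter for the induced map.

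\begin{Lemma} \label{eigen}
Let $Q$ be a finite $p$-group and $M$ an $\OQ$-lattice such that $\bar M$
is a permutation $RQ$-module. Let $f:M\to k$ be a $Q$-invariant
$\CO$-linear map which does not vanish on $\bar M^Q$. Then there are
$\zeta\in\Hom(Q,\mu)$ and $c\in M$ such that $f(c)\neq 0$ and
$uc=\zeta(u)c$ for all $u\in Q$.
\end{Lemma}

\begin{proof}
We use induction on $|Q|$, the case $Q=1$ being clear. Let
$Z=\langle z\rangle$ be a central subgroup of order $p$. For an
$\OZ$-lattice $V$ and $0\leq l<p$, let $V_l$ be the kernel of $z-\tau^l$
on $V$. It is an $\CO$-direct summand of $V$, so its reduction $\bar V_l$
is a submodule of $\bar V^Z$. Note that $M_l$ is stable under $Q$.

Let $Y$ be a $Q$-stable basis of $\bar M$, and let $T$ be the $R$-span of
the sums over the $Z$-orbits of length $p$ in $Y$. Then
$\bar M^Z=T\oplus RY^Z$ as permutation $RQ$-modules, and $f(T)=0$. We
first show that
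\begin{equation} \label{split}
T\subseteq\bar M_l\ \mbox{ for all } l,\qquad\mbox{and}\qquad
\bar M^Z/T=\bigoplus_{l}\ \bar M_l/T\ .
\end{equation}
From each $Z$-orbit of length $p$ in $Y$ lift one element to an element
$y$ of $M$. The elements $z^sy$, $0\leq s<p$, are part of an $\CO$-basis
of $M$. They span a free $\OZ$-module $F$, and by \ref{general} we can
write $M=F\oplus N$ as $\OZ$-modules. The elements
$\sum_s\tau^{-ls}z^sy$ form a basis of $F_l$, whence
$\bar F_l=T=\bar F^Z$. On $\bar N\cong\bar M/\bar F$ the element $z$ acts
trivially, so $(z-1)/\lambda$ is an endomorphism of $N$. Since $z^p=1$,
it is annihilated by the monic polynomial with the $p$ roots
$(\tau^l-1)/\lambda$. These roots are congruent to $l$ modulo $\pi$, so
their differences are units, and the Chinese remainder theorem gives
$N=\bigoplus_l N_l$. Thus $\bar M^Z=T\oplus\bigoplus_l\bar N_l$ and
$\bar M_l=T\oplus\bar N_l$, which proves (\ref{split}).

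Set $U_l=\bar M_l\cap RY^Z$. By (\ref{split}) we have decompositions of
$RQ$-modules $\bar M_l=T\oplus U_l$ and $RY^Z=\bigoplus_lU_l$. By
\ref{general}, each $\bar M_l$ is therefore a permutation $RQ$-module.
Moreover $\bar M^Q=T^Q\oplus\bigoplus_lU_l^Q$ and $f(T)=0$. Hence for
some $l$ there is $v\in M_l$ such that $\bar v$ is fixed by $Q$ and
$f(v)=1$.

For $u\in Q$ set $h(u)=f((uv-v)/\lambda)$. The identity
$uu'v-v=u(u'v-v)+(uv-v)$ and the invariance of $f$ show that $h$ is a
homomorphism from $Q$ to the additive group of $k$. We have $h(z)=l$.
Choose an $\mathbb{F}_p$-linear map $\rho:k\to\mathbb{F}_p$ with
$\rho(1)=1$. Then $\xi(u)=\tau^{\rho(h(u))}$ defines
$\xi\in\Hom(Q,\mu)$ with $\xi(z)=\tau^l$.

Now let $u\in Q$ act on $M_l$ as $\xi(u)^{-1}u$. This makes $M_l$ an
$\CO[Q/Z]$-lattice and does not change the action on $\bar M_l$. Together
with the restriction of $f$, it satisfies the hypotheses of the lemma. By
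induction there are $\zeta'\in\Hom(Q/Z,\mu)$ and $c\in M_l$ with
$f(c)\neq 0$ and $\xi(u)^{-1}uc=\zeta'(uZ)c$ for all $u\in Q$. Take
$\zeta(u)=\xi(u)\zeta'(uZ)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Roots of unity of $p$-power order are congruent to $1$ modulo $\pi$. By
Lemma \ref{exist}, every $\zeta\in\Hom(P/\foc(\CF),\CO^\times)$ is
therefore the type of some $\alpha\in\Aut_1(B)$. If $\alpha'$ is another
such automorphism, then $\alpha^{-1}\alpha'$ is inner by Lemma
\ref{unique}. Thus $\Phi$ is well defined, and it is the only map with
its defining property. It is a homomorphism because types multiply, and
it is injective by Lemma \ref{trace}.

To prove (i), let $\alpha\in\Aut_1(B)$ have type $\zeta$, and let $(u,j)$
be as in \ref{star}. The idempotent $j'=\alpha(j)$ lies in $A$, commutes
with $u$, and is congruent to $j$ modulo $\pi$. So the element
$j'j+(1-j')(1-j)$ of $1+\pi B$ commutes with $u$ and conjugates $j$ to
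$j'$. It follows that
$$\chi^\alpha(uj)=\zeta(u)\chi(uj')=\zeta(u)\chi(uj)=(\zeta*\chi)(uj)\ ,$$
and hence $\chi^\alpha=\zeta*\chi$ by \ref{star}.

We turn to (ii). Lemma \ref{exist} with $r=m$ shows that $\Phi$ maps
$\Hom(P/\foc(\CF),\mu)$ into $\Out_m(B)$. It remains to prove that every
class in $\Out_m(B)$ arises in this way.

Extend $\Br_P$ to the linear map $\OG\to kC_G(P)$ which discards the
group elements outside $C_G(P)$ and reduces coefficients modulo $\pi$.
This map is invariant under conjugation by $P$. Since $A^P$ is local and
$\Br_P(i)\neq0$, the subspace $\Br_P(J(A^P))$ does not contain
$\Br_P(i)$. Composing $\Br_P$ with a suitable linear form on $kC_G(P)$,
we obtain a linear map $f:B\to k$, invariant under conjugation by $P$,
such that
$$f(i)=1\qquad\mbox{and}\qquad f(J(A^P))=0\ .$$

Let $\alpha\in\Aut_m(B)$. Make $M=\alpha(i)Bi$ into an $\OP$-lattice by
letting $u\in P$ act as $y\mapsto\alpha(ui)yu^{-1}$. Since $M$ is an
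$\CO$-direct summand of $B$ and $\alpha$ is the identity modulo
$\lambda$, the module $\bar M$ is $\bar A\subseteq\bar B$ with $P$ acting
by conjugation. It is a permutation module with basis the image of $X$.
The restriction of $f$ to $M$ is $P$-invariant, and it is nonzero on
$\bar\imath\in\bar M^P$. Lemma \ref{eigen} provides $\zeta\in\Hom(P,\mu)$
and $c\in\alpha(i)Bi$ with $f(c)\neq 0$ and
\begin{equation} \label{inter}
\alpha(ui)\,c=\zeta(u)\,cu\qquad(u\in P).
\end{equation}
In particular $\bar c\in\bar A^P$. As $P$ permutes $X$ by conjugation,
there is $c_0\in A^P$ with $\bar c_0=\bar c$. Then $f(c_0)\neq0$, so
$c_0$ has an inverse $c_0^{-1}$ in the local ring $A^P$. Set
$$w=cc_0^{-1}+(1-\alpha(i))(1-i)\ .$$
Modulo $\lambda$ this is $i+(1-i)=1$, so $w\in1+\lambda B$. By
(\ref{inter}),
$$\alpha(ui)\,w=\alpha(ui)\,cc_0^{-1}=\zeta(u)\,cc_0^{-1}u
=\zeta(u)\,w\,ui\qquad(u\in P).$$
Hence the automorphism $a\mapsto w^{-1}\alpha(a)w$ lies in $\Aut_m(B)$
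and has type $\zeta$. By Lemma \ref{trace}, $\zeta$ is trivial on
$\foc(\CF)$. The class of $\alpha$ is therefore $\Phi(\zeta)$, with
$\zeta\in\Hom(P/\foc(\CF),\mu)$, and the theorem is proved. \qed

\begin{Remark}
The same argument recovers the result $\Out_{m+1}(B)=1$ of Hertweck and
Kimmerle \cite[3.13]{HeKi}. If $\alpha\in\Aut_{m+1}(B)$, then
(\ref{inter}) gives $ucu^{-1}\equiv\zeta(u)c$ modulo $\pi^{m+1}$. Since
$f(c)\neq0$, some element of $C_G(P)$ has a unit coefficient in $c$.
Comparing these coefficients yields $\zeta(u)\equiv1$ modulo $\pi^{m+1}$.
As $\zeta(u)\in\mu$, this forces $\zeta=1$, so $\alpha$ is inner.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BKL} R. Boltje, R. Kessar and M. Linckelmann, {\it On Picard
groups of blocks of finite groups}, J. Algebra {\bf 558} (2020),
70--101.

\bibitem{BrPu} M. Brou\'e and L. Puig, {\it Characters and local
structure in $G$-algebras}, J. Algebra {\bf 63} (1980), 306--317.

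\bibitem{HeKi} M. Hertweck and W. Kimmerle, {\it On principal blocks of
$p$-constrained groups}, Proc. London Math. Soc. {\bf 84} (2002),
179--193.

\bibitem{Listable} M. Linckelmann, {\it Stable equivalences of Morita
type for self-injective algebras and $p$-groups}, Math. Z. {\bf 223}
(1996), 87--100.

\bibitem{Lisplendid} M. Linckelmann, {\it On splendid derived and stable
equivalences between blocks of finite groups}, J. Algebra {\bf 242}
(2001), 819--843.

\bibitem{Linder} M. Linckelmann, {\it Integrable derivations and stable
equivalences of Morita type}, Proc. Edinb. Math. Soc. {\bf 61} (2018),
343--362; arXiv:1506.04676.

\bibitem{Linfoc} M. Linckelmann, {\it On automorphisms and focal
subgroups of blocks}, in: Geometric and Topological Aspects of the
Representation Theory of Finite Groups, Springer Proc. Math. Stat.
{\bf 242} (2018), 235--249; arXiv:1612.07739.

\bibitem{LiBook} M. Linckelmann, {\it The Block Theory of Finite Group
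Algebras}, Vol.~II, London Math. Soc. Student Texts {\bf 92}, Cambridge
University Press, 2018.

\bibitem{MSZ} J. W. MacQuarrie, P. Symonds and P. A. Zalesskii,
{\it Infinitely generated pseudocompact modules for finite groups and
Weiss' Theorem}, Adv. Math. {\bf 361} (2020), 106925; arXiv:1803.01740.

\bibitem{Puigpoint} L. Puig, {\it Pointed groups and construction of
characters}, Math. Z. {\bf 176} (1981), 265--292.

\bibitem{Puigloc} L. Puig, {\it Local fusions in block source algebras},
J. Algebra {\bf 104} (1986), 358--369.

\bibitem{Puighyp} L. Puig, {\it The hyperfocal subalgebra of a block},
Invent. Math. {\bf 141} (2000), 365--397.

\bibitem{Thev} J. Th\'evenaz, {\it $G$-Algebras and Modular
Representation Theory}, Oxford University Press, 1995.

\bibitem{Weiss} A. Weiss, {\it Rigidity of $p$-adic $p$-torsion}, Ann.
of Math. {\bf 127} (1988), 317--332.

\end{thebibliography}

\end{document}
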